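\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem~\ref{thm:A}}
\newtheorem*{TB}{Theorem~\ref{thm:B}}
\newtheorem*{TC}{Corollary~\ref{cor:C}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfd}{\mathsf{d}}
\DeclareMathOperator{\Confdim}{Confdim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}

\title[Conformal dimension of wedges]{The conformal dimension of wedges of hyperbolic $3$-manifolds and Sierpi\'nski carpets}
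\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conformal dimension of hyperbolic groups that split over surface subgroups. Glue $k$ copies of a compact hyperbolic $3$-manifold along its totally geodesic boundary. We show that the conformal dimensions of the resulting groups converge to a finite limit as $k$ goes to infinity. The limit is at least the H\"older conjugate of the conformal dimension of the Sierpi\'nski carpet at infinity of the original manifold. If the carpet has the combinatorial Loewner property, then the two numbers are exactly conjugate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conformal dimension, which goes back to \cite{Pansu}, is a quasi-isometry invariant of a hyperbolic group $\Gamma$. We use its Ahlfors regular version $\Confdim(\partial\Gamma)$, the infimum of the dimensions of the Ahlfors regular metrics that are quasisymmetric to a visual metric on $\partial\Gamma$. A basic problem is to compute it from a splitting of $\Gamma$. For elementary edge groups this was solved in \cite{CM}: unless $\Gamma$ is virtually free, the answer is the maximum of $1$ and of the conformal dimensions of the vertex groups. For non-elementary edge groups no formula is known.

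In this paper the edge groups are closed surface groups, and the setting is the following.

\begin{assumption*}
$Y$ is a compact, connected hyperbolic $3$-manifold with non-empty totally geodesic boundary $\Sigma$. For $k\ge 2$, the \emph{wedge} $Y_k$ is the union of $k$ copies of $Y$, identified along $\Sigma$.
\end{assumption*}

The boundary of $\pi_1(Y)$ is a round Sierpi\'nski carpet $\Lambda\subseteq\Sph$. The space $Y_k$ is locally CAT$(-1)$, so its fundamental group is hyperbolic as well. We set
$$Q:=\Confdim(\Lambda),\qquad Q_k:=\Confdim(\partial\pi_1(Y_k)).$$
It is known that $1<Q<2$, see \cite{Mackay} for the first inequality. The double $Y_2$ is a closed hyperbolic manifold, so $Q_2=2$. For $k\ge 3$ the geodesics of $Y_k$ branch whenever they cross $\Sigma$. In Fuchsian buildings this kind of branching makes the conformal dimension grow like $\log k$, see \cite{Bourdon97}. Our first result shows that wedges behave differently.

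\begin{theorem}\label{thm:A}
The sequence $Q_k$ is non-decreasing and bounded, and
$$\lim_{k\to+\infty}Q_k\ge\frac{Q}{Q-1}.$$
\end{theorem}

The right-hand side decreases with $Q$: the smaller the conformal dimension of the vertex group, the larger the bound for the amalgam. The inequality is sharp. Equality holds under the combinatorial Loewner property of Bourdon and Kleiner, which we recall in Definition \ref{def:CLP}.

\begin{theorem}\label{thm:B}
If $\Lambda$ has the combinatorial Loewner property, then
$$\frac{1}{\Confdim(\partial\pi_1(Y))}+\lim_{k\to+\infty}\frac{1}{\Confdim(\partial\pi_1(Y_k))}=1.$$
\end{theorem}

Let us explain where the conjugate exponent comes from. The boundary of $\pi_1(Y_k)$ projects onto $\Sph=\partial\pi_1(Y_2)$, and a small ball lying behind $\delta$ lifts of $\Sigma$ has about $(k-1)^\delta$ preimages. The $p$-modulus of curves upstairs is therefore a $p$-modulus on the sphere with weight $(k-1)^\delta$. On the sphere, curves are blocked by other curves. The dual problem is then again a modulus of curves, with exponent $s=p/(p-1)$ and weight $(k-1)^{-(s-1)\delta}$. As $k$ grows this weight disappears outside $\Lambda$, and what is left is the $s$-modulus of the carpet. The point of the proof is to exchange this limit with the limit of small scales.

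Theorem \ref{thm:B} applies to the manifolds tiled by regular truncated tetrahedra. Among them $Q$ is arbitrarily close to $1$, which gives the next statement.

\begin{corollary}\label{cor:C}
For every $\varepsilon>0$ there is a hyperbolic group of conformal dimension larger than $1/\varepsilon$ that splits as a finite graph of groups, with closed surface groups as edge groups and convex cocompact Kleinian groups of conformal dimension smaller than $1+\varepsilon$ as vertex groups.
\end{corollary}

These results solve the splitting problem only asymptotically, and only for wedges. We do not compute $Q_k$ for a given $k\ge3$, and we do not determine the limit without the hypothesis of Theorem \ref{thm:B}.

\subsection{Comparison with the literature}
The rigidity of spaces like $Y_k$ was studied in \cite{Lafont}. The work closest to ours is \cite{BK15}, where the $\ell_p$-cohomology of amalgams over malnormal quasiconvex subgroups is studied through functions that are constant on the limit sets of the edge groups. The corresponding critical exponents are estimated there when these sets are far apart, and computed for some $2$-complexes made of polygons. Our upper bounds follow the same principle. We are not aware of an earlier statement of the lower bound in Theorem \ref{thm:A} or of the identity in Theorem \ref{thm:B}.

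Several of our tools come from elsewhere. Averaging over apartments goes back to \cite{Bourdon97}, and weighted moduli on an apartment are used in \cite{Clais} for right-angled buildings. The iteration in Proposition \ref{prop:dual} and the chaining in Lemma \ref{lem:short} are adapted from \cite{BK13}. Planar duality between conjugate exponents is classical. It was applied to the square Sierpi\'nski carpet in \cite{Kwapisz}, and recently in the proof that this carpet does not attain its conformal dimension, see for instance \cite{WWZ}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the facts we need about boundaries and moduli. In Section \ref{sec:wedges} we describe the universal cover of $Y_k$ and count lifts. The lower bound is proved in Section \ref{sec:lower}. Section \ref{sec:upper} contains the upper bounds and the proofs of Theorems \ref{thm:A} and \ref{thm:B}. The examples and Corollary \ref{cor:C} are in Section \ref{sec:examples}.

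\section{Preliminaries}\label{sec:prelim}

All distances are denoted by $\sfd$. The open and closed balls are $B(x,r)$ and $\overline B(x,r)$, and $N_r(A)$ is the closed $r$-neighbourhood of $A$.

\subsection{Boundaries}
Let $X$ be a proper CAT$(-1)$ space with basepoint $o$. For $\xi\in\partial X$, let $\xi(T)$ be the point at distance $T$ from $o$ on the ray towards $\xi$. We equip $\partial X$ with the visual metric of \cite{Bourdon95},
\begin{equation}\label{eq:visual}
\sfd(\xi,\xi')=\lim_{T\to+\infty}\exp\Big(\tfrac12\sfd(\xi(T),\xi'(T))-T\Big).
\end{equation}
If $X$ is the universal cover of a compact space, then $\partial X$ is doubling. On $\Sph=\partial\HH$ the distance is $\sin(\theta/2)$, where $\theta$ is the angle at $o$. Thus $\Sph$ is a Euclidean sphere of diameter $1$ with its chordal metric, and its balls are round discs. Length and area refer to this sphere.

\begin{lemma}\label{lem:plane}
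Let $W\subseteq\HH$ be a plane not containing $o$, and let $D\subseteq\Sph$ be the open disc bounded by $\partial W$ on the side opposite to $o$. If $B(z,b)\subseteq D$ and $T>\log(1/b)$, then $W$ separates $z(T)$ from $o$ and $\sfd(z(T),W)\ge T+\log b$.
\end{lemma}
\begin{proof}
Write $b=\sin(\theta/2)$. The plane spanned by $\partial B(z,b)$ meets the ray towards $z$ orthogonally at the time $T_0$ given by $e^{-T_0}=\tan(\theta/2)\ge b$. The half-space over $B(z,b)$ is contained in the half-space over $D$, so $\sfd(z(T),W)\ge T-T_0$.
\end{proof}

\subsection{Combinatorial modulus}
A \emph{scale} is a number $r=2^{-j}$ with $j\in\mathbb N$. Let $Z$ be a compact doubling space. For every scale we fix a maximal set $V_r(Z)\subseteq Z$ of points at mutual distance at least $r$. A \emph{weight} is a function $\rho\colon V_r(Z)\to[0,+\infty)$, and $\|\rho\|_p$ is its $\ell^p$-norm. A point $v\in V_r(Z)$ \emph{counts} for a curve $\gamma$ if $B(v,r)$ meets $\gamma$. We set
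$$L_\rho(\gamma):=\sum_{v\text{ counts for }\gamma}\rho(v).$$
The weight is \emph{admissible} for a family of curves $\cF$ if $L_\rho\ge1$ on $\cF$. The modulus $\Mod_p(\cF,r)$ is the minimum of $\|\rho\|_p^p$ over the admissible weights. It is subadditive in $\cF$ and non-increasing in $p$. We denote by $\cF_d(Z)$ the family of curves of diameter at least $d$.

The next result is due to Keith and Kleiner and to Carrasco Piaggio \cite{Carrasco}, see also \cite[Section 2]{BK15}.

\begin{theorem}\label{thm:KKC}
Let $Z$ be the boundary of the universal cover of a compact, locally \textup{CAT}$(-1)$ space, and assume that $Z$ is arcwise connected. Then for every sufficiently small $d>0$,
$$\Confdim(Z)=\inf\Big\{p\ge1\,:\,\lim_{r\to0}\Mod_p(\cF_d(Z),r)=0\Big\}.$$
\end{theorem}

For disjoint non-degenerate continua $A,B\subseteq Z$, let $\cF(A,B)$ be the family of curves joining them and let $\Delta(A,B):=\sfd(A,B)/\min\{\diam A,\diam B\}$.

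\begin{definition}[\cite{BK13}]\label{def:CLP}
A space $Z$ as in Theorem \ref{thm:KKC} has the \emph{combinatorial Loewner property} if there are $p>1$ and positive increasing functions $\phi,\psi$ on $(0,+\infty)$, with $\psi(t)\to0$ as $t\to0$, such that
$$\phi(\Delta(A,B)^{-1})\le\Mod_p(\cF(A,B),r)\le\psi(\Delta(A,B)^{-1})$$
for all disjoint continua $A,B$ and all scales $r\le\min\{\diam A,\diam B\}$.
\end{definition}

In this case $p=\Confdim(Z)$, by \cite{BK13} and Theorem \ref{thm:KKC}.

We will often move a weight from one space to another. Let $\sim$ be a relation between two finite sets $V,V'$, in which every element is related to at most $N$ others. The \emph{transfer} of $\rho\colon V\to[0,+\infty)$ is $\rho'(v'):=\sum_{v\sim v'}\rho(v)$. H\"older's inequality gives
\begin{equation}\label{eq:transfer}
\|\rho'\|_p\le N\|\rho\|_p.
\end{equation}
Moreover $L_{\rho'}(\gamma')\ge L_\rho(\gamma)$, provided that every point that counts for $\gamma$ is related to a point that counts for $\gamma'$.

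\subsection{A length-area inequality}
Duality enters through the following form of Besicovitch's inequality.

\begin{lemma}\label{lem:besicovitch}
Let $g,h\colon\Sph\to[0,+\infty)$ be bounded Borel functions, with $g$ continuous almost everywhere. Assume that $\int_\gamma g\ge1$ and $\int_\gamma h\ge1$ for every rectifiable $\gamma\in\cF_{1/4}(\Sph)$. Then $\int_{\Sph}gh\ge1$.
\end{lemma}
\begin{proof}
Let $E_\pm$ be closed balls of radius $1/4$ with antipodal centers. Let $u(z)$ be the infimum of $\int_\gamma g$ over the rectifiable curves from $E_-$ to $z$. The function $u$ is Lipschitz and $|\nabla u|\le g$ almost everywhere. It vanishes on $E_-$ and is at least $1$ on $E_+$.

For almost every $\theta\in(0,1)$ the set $\{u=\theta\}$ has finite length. It separates $E_-$ from $E_+$, and since we are on the sphere one of its components $K$ does the same. We have $\diam K\ge1/4$, for otherwise $K$ would lie in a round disc that misses both centers. A continuum of finite length is arcwise connected, so $K$ contains a rectifiable arc of diameter at least $1/4$. By the coarea formula,
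$$\int_{\Sph}gh\ge\int_{\Sph}|\nabla u|\,h\ge\int_0^1\int_{\{u=\theta\}}h\,d\mathcal H^1\,d\theta\ge1.\qedhere$$
\end{proof}

\section{Wedges and apartments}\label{sec:wedges}

\subsection{Walls, discs and carpets}
We identify the universal cover of $Y_2$ with $\HH$. The preimage of $\Sigma$ is a family $\cW$ of planes, called \emph{walls}, whose mutual distances are bounded from below by a positive constant. They cut $\HH$ into closed convex \emph{chambers}, each isometric to the universal cover $\tilde Y$ of $Y$. We identify $\tilde Y$ with one of them and take $o$ in its interior. The limit set of a chamber $C$ is a round carpet $\Lambda_C$, and $\Lambda=\Lambda_{\tilde Y}$. The components of $\Sph\setminus\Lambda_C$ are its \emph{peripheral discs}.

Every wall $W$ determines an open disc $D_W$ as in Lemma \ref{lem:plane}. Let $\cD$ be the family of these discs. Any two of them are nested or disjoint, and only finitely many have diameter larger than a given positive number. Because the walls are uniformly separated, there is $\Delta_0>0$ such that
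\begin{equation}\label{eq:separation}
\sfd(D,D')\ge\Delta_0\min\{\diam D,\diam D'\}\quad\text{for all disjoint }D,D'\in\cD.
\end{equation}

Let $\cW(C)$ be the finite set of walls that separate $o$ from the interior of $C$. Let $D_C$ be the smallest of the corresponding discs, with $D_{\tilde Y}:=\Sph$. The map $C\mapsto D_C$ is a bijection from the chambers onto $\cD\cup\{\Sph\}$. The components of $D_C\setminus\Lambda_C$ are the maximal discs of $\cD$ properly contained in $D_C$. Finally, the \emph{depth} of a ball is
$$\delta(z,b):=\#\{D\in\cD\,:\,B(z,b)\subseteq D\}.$$
It does not decrease when a ball is replaced by a ball contained in it.

\begin{lemma}\label{lem:carpet}
The following properties hold.
\begin{itemize}
\item[(i)] The intersection of $\Lambda$ with a closed round disc is empty or path connected.
\item[(ii)] There is $L\ge1$, depending only on $Y$, with the following property. If $r\le1/32$, $B(z,6r)\subseteq D_C$ and $B(z,3r)$ meets $\Lambda_C$, then some M\"obius map $g$ with $g(\Lambda_C)=\Lambda$ is an $L$-bi-Lipschitz embedding of $(B(z,6r),\sfd/r)$ into $(\Sph,\sfd)$.
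\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $E$ be the disc and join two points of $\Lambda\cap E$ by a circular arc in $E$. The arc meets each peripheral disc $D$ in at most two subarcs. Replace them by arcs with the same endpoints in the connected set $\partial D\cap E$. The result is a continuous path, because the diameters of the peripheral discs tend to zero.

(ii) Take $\xi\in\Lambda_C\cap B(z,3r)$ and let $x:=\xi(\log(1/r))$. By Lemma \ref{lem:plane}, the ray towards $\xi$ crosses all the walls of $\cW(C)$ before reaching $x$. From then on it stays in $C$ by convexity, so $x\in C$. Hence there is an isometry $g$ of $\HH$ with $g(C)=\tilde Y$ and $\sfd(gx,o)\le\diam Y$. The rays towards the points of $B(\xi,9r)$ pass within a universal distance of $x$. On this ball, the visual metric based at $x$ is therefore comparable to $\sfd/r$. It is also comparable to the visual metric based at $g^{-1}o$, which is $\sfd(g\,\cdot,g\,\cdot)$.
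\end{proof}

\subsection{The universal cover of a wedge}
Fix $k\ge2$ and set $q:=k-1$. Take a copy $(C,i)$ of each chamber $C$ for each function $i\colon\cW(C)\to\{1,\dots,q\}$. If $\cW(C')=\cW(C)\sqcup\{W\}$ and $i'$ extends $i$, glue $(C',i')$ to $(C,i)$ along $W$. We obtain a tree of chambers $X_k$ in which exactly $k$ chambers meet along every wall. It is CAT$(-1)$ by the gluing theorem \cite[Chapter II.11]{BH}. Colouring its chambers with $k$ colours, distinct around every wall, defines a covering $X_k\to Y_k$. So $X_k$ is the universal cover of $Y_k$ and $Q_k=\Confdim(\partial X_k)$.

Forgetting the labels gives a $1$-Lipschitz map $R\colon X_k\to\HH$. In the other direction, every $\omega\in\Omega:=\{1,\dots,q\}^{\cW}$ defines a section
$$\iota_\omega\colon\HH\to X_k,\qquad \iota_\omega(C)=(C,\omega|_{\cW(C)}).$$
The union of two adjacent chambers is convex. Thus $\iota_\omega$ is locally an isometric embedding, and so it is an isometric embedding by \cite[Proposition II.4.14]{BH}. We call its image an \emph{apartment}.

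Every point of $X_k$ lies in an apartment, and so does every ray issuing from $o$, by compactness of $\Omega$. Hence $R$ sends these rays to rays. By \eqref{eq:visual} we get a $1$-Lipschitz map $R\colon\partial X_k\to\Sph$, with isometric sections $\iota_\omega\colon\Sph\to\partial X_k$ whose images cover $\partial X_k$. All these spheres contain $\Lambda$, so $\partial X_k$ is arcwise connected.

We equip $\Omega$ with the product $\mathbb P$ of the uniform probability measures.

\begin{lemma}\label{lem:probability}
For all $u\in\partial X_k$, $z\in\Sph$ and $r>0$,
$$\mathbb P\{\omega\,:\,\sfd(u,\iota_\omega z)<2r\}\le q^{-\delta(z,4r)}.$$
The event is empty unless $\sfd(Ru,z)<2r$.
\end{lemma}
\begin{proof}
Write $u=\iota_{\omega_0}z_0$ with $z_0=Ru$, and suppose that $\sfd(u,\iota_\omega z)<2r$. Then $\sfd(z_0,z)<2r$. It is enough to show that $\omega$ and $\omega_0$ agree on every wall $W$ with $B(z,4r)\subseteq D_W$.

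If not, choose such a wall on which they differ, with $D_W$ as large as possible. Then $\iota_\omega$ and $\iota_{\omega_0}$ coincide on $W$, and they send the open half-space behind $W$ into different components of $X_k\setminus\iota_\omega(W)$. We also have $B(z_0,2r)\subseteq D_W$. For large $T$, Lemma \ref{lem:plane} gives
$$\sfd\big(\iota_{\omega_0}(z_0(T)),\iota_\omega(z(T))\big)\ge\sfd(z_0(T),W)+\sfd(z(T),W)\ge2T+\log(8r^2).$$
By \eqref{eq:visual} we get $\sfd(u,\iota_\omega z)\ge\sqrt8\,r$, a contradiction.
\end{proof}

Lemma \ref{lem:probability} will give the lower bound. For the upper bounds we use weights that only see finitely many chambers.

\begin{proposition}\label{prop:lifting}
Let $p\ge1$. Assume that for every $d>0$ there is a finite union $Z$ of carpets $\Lambda_C$ with the following property. For all small scales $r$ there are weights $\rho_r$ on $V_r(\Sph)$, admissible for $\cF_d(\Sph)$ and supported in $N_r(Z)$, such that $\|\rho_r\|_p\to0$ as $r\to0$. Then $Q_k\le p$ for every $k\ge2$.
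\end{proposition}
\begin{proof}
Fix $k$ and a small $d_0>0$. A fiber $R^{-1}(z)$ is homeomorphic to the space of labellings of the walls crossed by the ray towards $z$, so it is totally disconnected. By compactness of the space of continua, there is $d>0$ such that $R$ maps $\cF_{d_0}(\partial X_k)$ into $\cF_d(\Sph)$. Let $Z$ and $\rho_r$ correspond to this $d$.

Let $\sigma_r$ be the transfer of $\rho_r$ to $V_r(\partial X_k)$, where $v\sim u$ if $\rho_r(v)>0$ and $\sfd(v,Ru)<2r$. If such a $v$ counts for $R\circ\gamma$, then it is related to a point that counts for $\gamma$. So $\sigma_r$ is admissible for $\cF_{d_0}(\partial X_k)$.

Each $u$ is related to a bounded number of points $v$. Conversely, fix $v$ in the support of $\rho_r$ and take $\xi\in\Lambda_C\subseteq Z$ with $\sfd(v,\xi)\le r$. If $v\sim u$, an apartment through $u$ contains a point of $R^{-1}(\xi)$ within distance $3r$ of $u$. The set $R^{-1}(\xi)$ has at most $q^{\#\cW(C)}$ elements and $\partial X_k$ is doubling. So the number of these $u$ is bounded independently of $r$. By \eqref{eq:transfer} we get $\|\sigma_r\|_p\to0$, and Theorem \ref{thm:KKC} applies.
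\end{proof}

\section{The lower bound}\label{sec:lower}

We first estimate the dual modulus, in which a ball of depth $\delta$ is discounted by a factor $t^\delta$ with $t$ small. Let $N_0$ be a universal constant such that $B(z,3r)$ contains at most $N_0(r/r')^2$ points of $V_{r'}(\Sph)$ whenever $r'\le r$.

\begin{lemma}\label{lem:onestep}
Let $s>Q$ and $\varepsilon>0$. There is a scale $\lambda\le1/8$ with the following property. For every scale $r\le1/32$ and every $z\in\Sph$ there is a weight $\rho_z$ on $V_{\lambda r}(\Sph)$, supported in $B(z,3r)$, such that
\begin{itemize}
\item[(i)] $L_{\rho_z}(\gamma)\ge1$ for every curve $\gamma$ that meets $B(z,r)$ and is not contained in $B(z,2r)$;
\item[(ii)] for every $t\in(0,1]$,
$$\sum_v t^{\delta(v,6\lambda r)}\rho_z(v)^s\le t^{\delta(z,6r)}\big(\varepsilon+tN_0\lambda^{-2}\big).$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $L$ be the constant of Lemma \ref{lem:carpet}. Since $s>Q$, Theorem \ref{thm:KKC} provides weights $\tau_\lambda$ on $V_\lambda(\Lambda)$, admissible for $\cF_{1/(2L)}(\Lambda)$, with $\|\tau_\lambda\|_s\to0$ as $\lambda\to0$. We assume that $\lambda\le1/(28L^2)$.

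Among the chambers $C$ with $B(z,6r)\subseteq D_C$, take the one for which $D_C$ is smallest. Set $V:=V_{\lambda r}(\Sph)\cap B(z,3r)$. For $v\in V$ we have $B(v,6\lambda r)\subseteq B(z,6r)$, so $\delta(v,6\lambda r)\ge\delta(z,6r)$. Call $v\in V$ \emph{deep} if $B(v,6\lambda r)$ misses $\Lambda_C$. The ball of a deep point is connected, so it lies in a component of $D_C\setminus\Lambda_C$. By the choice of $C$, this disc does not contain $B(z,6r)$. Therefore
\begin{equation}\label{eq:deep}
\delta(v,6\lambda r)\ge\delta(z,6r)+1\quad\text{if $v$ is deep}.
\end{equation}

We put $\rho_z=1$ on the deep points. If $B(z,3r)$ misses $\Lambda_C$, we put $\rho_z=0$ on the other points of $V$. Otherwise let $g$ be the map of Lemma \ref{lem:carpet}(ii). On the other points of $V$ we then define $\rho_z$ as the transfer of $\tau_\lambda$, where $w\sim v$ if $\sfd(w,gv)\le24L\lambda$. In this relation each point is related to a number of points bounded in terms of $L$. By \eqref{eq:transfer}, if $\lambda$ is small enough in terms of $L$, $s$ and $\varepsilon$, the sum of $\rho_z^s$ over the points that are not deep is at most $\varepsilon$. Together with \eqref{eq:deep} this proves (ii).

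A curve as in (i) has a subcurve $\gamma_0\subseteq\overline B(z,2r)$ of diameter at least $r$. All the points that count for $\gamma_0$ belong to $V$. If one of them is deep we are done, so suppose that none is. Then $\gamma_0\subseteq N_{7\lambda r}(\Lambda_C)$. In particular $g$ is defined, and $g\gamma_0$ is a curve in $N_{7L\lambda}(\Lambda)$ of diameter at least $1/L$.

Choose points $y_0,\dots,y_m$ along $g\gamma_0$ with $\sfd(y_j,y_{j+1})\le L\lambda$ and $\sfd(y_0,y_m)\ge1/L$. Choose $x_j\in\Lambda$ within $7L\lambda$ of $y_j$. By Lemma \ref{lem:carpet}(i) we can join $x_j$ to $x_{j+1}$ in $\Lambda\cap\overline B(x_j,15L\lambda)$. This gives a curve $\gamma'\subseteq\Lambda\cap N_{22L\lambda}(g\gamma_0)$ of diameter at least $1/L-14L\lambda\ge1/(2L)$. Every point of $V_\lambda(\Lambda)$ that counts for $\gamma'$ is related to a point of $V$ that counts for $\gamma_0$. Hence $L_{\rho_z}(\gamma_0)\ge L_{\tau_\lambda}(\gamma')\ge1$.
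\end{proof}

The scale $\lambda$ does not depend on $t$. This allows us to choose $t$ last and then iterate.

\begin{proposition}\label{prop:dual}
Let $s>Q$. There are $t\in(0,1)$, scales $r_n\to0$ and weights $\rho_n$ on $V_{r_n}(\Sph)$, admissible for $\cF_{1/4}(\Sph)$, such that the numbers
$$m_n:=\sum_v t^{\delta(v,6r_n)}\rho_n(v)^s$$
are bounded.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:onestep} with $\varepsilon=N_0^{1-s}/2$, and then choose $t$ with $tN_0\lambda^{-2}\le\varepsilon$. Set $r_n:=\lambda^n/32$, $\rho_0:=1$ and
$$\rho_{n+1}:=\sum_{z\in V_{r_n}(\Sph)}\rho_n(z)\,\rho_z,$$
where $\rho_z$ is the weight of the lemma for $r=r_n$. A curve $\gamma\in\cF_{1/4}(\Sph)$ is not contained in any ball of radius $2r_n$. So $L_{\rho_z}(\gamma)\ge1$ whenever $z$ counts for $\gamma$, and $L_{\rho_{n+1}}(\gamma)\ge L_{\rho_n}(\gamma)$. By induction all the weights are admissible.

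At a given point at most $N_0$ terms of the sum are non-zero. Therefore
$$m_{n+1}\le N_0^{s-1}\sum_z\rho_n(z)^s\sum_v t^{\delta(v,6r_{n+1})}\rho_z(v)^s\le2\varepsilon N_0^{s-1}m_n=m_n.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:lower}
If $1<p<Q/(Q-1)$, then $Q_k\ge p$ for all large $k$.
\end{proposition}
\begin{proof}
The conjugate exponent $s:=p/(p-1)$ is larger than $Q$. Let $t$, $r_n$ and $\rho_n$ be given by Proposition \ref{prop:dual}, and fix $k$ so large that $q=k-1$ satisfies $q^{1-s}\le t$. Write $r=r_n$ and let $\sigma$ be a weight on $V_r(\partial X_k)$ admissible for $\cF_{1/4}(\partial X_k)$. We show that $\|\sigma\|_p$ is bounded from below. The constants $c_j$ below depend neither on $n$ nor on $\sigma$.

Put $P(u,z):=\mathbb P\{\omega:\sfd(u,\iota_\omega z)<2r\}$ and define two functions on $\Sph$ by
$$g:=\frac1r\sum_v\rho_n(v)\mathbf 1_{B(v,2r)},\qquad h(z):=\frac1r\sum_u\sigma(u)P(u,z).$$
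Let $\gamma\in\cF_{1/4}(\Sph)$ be rectifiable. If $v$ counts for $\gamma$, then the part of $\gamma$ inside $B(v,2r)$ has length at least $r$. So $\int_\gamma g\ge L_{\rho_n}(\gamma)\ge1$. The same argument applies to the curves $\iota_\omega\circ\gamma$, which are isometric to $\gamma$. Averaging over $\omega$ gives $\int_\gamma h\ge1$. By Lemma \ref{lem:besicovitch}, $\int gh\ge1$.

Let $w(z):=q^{\delta(z,4r)}$. If $z\in B(v,2r)$, then $\delta(z,4r)\ge\delta(v,6r)$. The balls $B(v,2r)$ have bounded overlap, so
\begin{equation}\label{eq:g}
\int_{\Sph}w^{1-s}g^s\le c_1r^{2-s}m_n\le c_2r^{2-s}.
\end{equation}
Since $\partial X_k$ is doubling, $\sum_uP(u,z)$ is bounded. H\"older's inequality then gives $h(z)^p\le c_3r^{-p}\sum_u\sigma(u)^pP(u,z)$. By Lemma \ref{lem:probability}, $w(z)P(u,z)\le\mathbf 1_{B(Ru,2r)}(z)$. Hence
\begin{equation}\label{eq:h}
\int_{\Sph}w\,h^p\le c_4r^{2-p}\|\sigma\|_p^p.
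\end{equation}
We have $s/p=s-1$ and $(2-s)/s+(2-p)/p=0$. So \eqref{eq:g} and \eqref{eq:h} yield
$$1\le\int_{\Sph}gh\le\Big(\int_{\Sph}w^{1-s}g^s\Big)^{1/s}\Big(\int_{\Sph}w\,h^p\Big)^{1/p}\le c_5\|\sigma\|_p.$$
Thus $\Mod_p(\cF_d(\partial X_k),r_n)\ge c_5^{-p}$ for all $n$ and all $d\le1/4$. By Theorem \ref{thm:KKC} and the monotonicity of the modulus in the exponent, $Q_k\ge p$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{A bound for every wedge}
The first upper bound uses only the separation of the walls.

\begin{proposition}\label{prop:bounded}
The sequence $Q_k$ is bounded by a constant depending only on $\Delta_0$.
\end{proposition}
\begin{proof}
Choose $K$ with $\Delta_0(K/4-2)>2$, and set
$$K_1:=2K+3+(4K+4)/\Delta_0,\qquad\mu:=1/(3K_1).$$
We check the hypothesis of Proposition \ref{prop:lifting} for every $p$ with $2^p>\mu^{-2}$.

Fix $d>0$. Let $\cD'$ consist of the maximal elements among the discs of $\cD$ of diameter smaller than $d/4$. They are pairwise disjoint. A point outside all of them belongs only to discs of diameter at least $d/4$. So it lies in $Z:=\bigcup\Lambda_C$, where $C$ ranges over $\tilde Y$ and the finitely many chambers with $\diam D_C\ge d/4$.

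Call a curve an \emph{$a$-piece} if its diameter lies in $[a,Ka]$ and it is not contained in $N_a(D)$ for any $D\in\cD'$. Every piece meets $Z$. Every curve of $\cF_d(\Sph)$ has a subcurve of diameter exactly $d$, which is a $(d/4)$-piece.

\smallskip
\noindent\textbf{Claim.} An $a$-piece $\gamma$ contains two $b$-pieces at distance at least $b$, where $b:=\mu a$.
\smallskip

Cut $\gamma$ into consecutive subcurves $\gamma_i$ with diameters in $[Kb/4,Kb/2]$, and let $\beta_i$ be the concatenation of $\gamma_i$ and $\gamma_{i+1}$. If $\beta_i$ is not a $b$-piece, then $\beta_i\subseteq N_b(D_i)$ for a disc $D_i\in\cD'$ of diameter at least $(K/4-2)b$. If $\beta_{i+1}$ is not a $b$-piece either, then $\sfd(D_i,D_{i+1})\le2b$, and \eqref{eq:separation} forces $D_i=D_{i+1}$. In particular some $\beta_i$ is a $b$-piece. Let $x$ be one of its points.

If the claim fails, all the $\beta_i$ that are $b$-pieces lie in $\overline B(x,(2K+1)b)$. Every maximal run of the remaining $\beta_i$ overlaps one of these. Its disc is therefore within $(2K+2)b$ of $x$. By \eqref{eq:separation}, at most one of these discs has diameter larger than $(4K+4)b/\Delta_0$. If there is none, then $\gamma\subseteq\overline B(x,K_1b)$. If there is one, say $D$, then $\gamma\subseteq\overline B(x,K_1b)\cup N_b(D)\subseteq N_{2K_1b}(D)$. Both are impossible, since $2K_1b<a$. This proves the claim.

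Set $a_n:=\mu^nd/4$. By induction, every curve of $\cF_d(\Sph)$ contains $2^n$ points of $Z$ at mutual distance at least $a_n$. Given a small scale $r$, choose $n$ with $a_{n+1}<2r\le a_n$. The weight equal to $2^{-n}$ on $V_r(\Sph)\cap N_r(Z)$ and to zero elsewhere is then admissible. The $p$-th power of its norm is $O(\mu^{-2n}2^{-np})$, which tends to zero.
\end{proof}

\begin{TA}
The sequence $Q_k$ is non-decreasing and bounded, and
$$\lim_{k\to+\infty}Q_k\ge\frac{Q}{Q-1}.$$
\end{TA}
\begin{proof}
The space $X_k$ is a convex subset of $X_{k+1}$, so $\partial X_k$ embeds isometrically in $\partial X_{k+1}$. Relate points of $V_r(\partial X_{k+1})$ and $V_r(\partial X_k)$ at distance less than $2r$. The transfer of an admissible weight is then admissible, so $Q_k\le Q_{k+1}$ by \eqref{eq:transfer} and Theorem \ref{thm:KKC}. The other assertions are Propositions \ref{prop:bounded} and \ref{prop:lower}.
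\end{proof}

\subsection{The sharp bound}
In the rest of this section $\Lambda$ has the combinatorial Loewner property, whose exponent is $Q$. We write $Q^*:=Q/(Q-1)$. We will block the curves of $\Sph$ by random loops drawn in finitely many carpets.

Let $\eta\colon[0,1]\to\Lambda$ be a non-constant path that is either closed or has both endpoints on the boundary $S$ of a peripheral disc. For $0<\varepsilon<\diam(\eta)/4$, let $\cU(\eta,\varepsilon)$ be the family of paths in $\Lambda$ at uniform distance at most $\varepsilon$ from $\eta$ that are, respectively, closed or with both endpoints on $S$.

\begin{lemma}\label{lem:short}
There is $c>0$ such that, for every small scale $r$ and every weight $\rho$ on $V_r(\Lambda)$, some $\gamma\in\cU(\eta,\varepsilon)$ satisfies $L_\rho(\gamma)\le c\|\rho\|_Q$.
\end{lemma}
\begin{proof}
Call a curve \emph{short} if its $\rho$-length is at most $\|\rho\|_Q$ times a constant independent of $r$ and $\rho$.

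\textbf{Step 1.} For every $K\ge1$ there is $K'>K$ such that the following holds for all small $a$ and all $r\le a$. Any two continua $A,B\subseteq\Lambda\cap\overline B(x,Ka)$ of diameter at least $a$ are joined by a short curve in $\Lambda\cap B(x,K'a)$.

If $A$ meets $B$, take a constant curve. Otherwise $\Mod_Q(\cF(A,B),r)\ge\phi(1/(2K))$. A curve of this family that leaves $B(x,K'a)$ joins $A$ to $F:=\Lambda\setminus B(x,K'a)$. By Lemma \ref{lem:carpet}(i) the set $F$ is a continuum, and $\diam F\ge a$ if $a$ is small. So the curves that leave the ball have modulus at most $\psi(2K/(K'-K))$. For large $K'$ this is less than half of $\phi(1/(2K))$. By subadditivity the remaining curves have modulus bounded from below, so one of them is short.

\textbf{Step 2.} Near every $x\in\Lambda$ there is a short curve $A_x\subseteq\Lambda\cap B(x,K_2a)$ of diameter at least $a$, where $K_2$ does not depend on $a$.

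Indeed, follow a path in $\Lambda$ from $x$ until it first reaches distance $3a$. It contains two subpaths of diameter at least $a$ at distance at least $a$ from each other. Join them using Step 1.

\textbf{Step 3.} Choose $0=t_0<\dots<t_m=1$ with $\diam\eta([t_j,t_{j+1}])\le a$, and put $A_j:=A_{\eta(t_j)}$. Step 1 joins $A_j$ to $A_{j+1}$ by a short curve near $\eta(t_j)$. If $\eta$ is closed, then $A_m=A_0$. In the other case, Step 1 also joins $A_0$ and $A_m$ to arcs of $S$ of diameter $a$ through $\eta(0)$ and $\eta(1)$. Concatenate the joining curves with subpaths of the $A_j$. We obtain a path $\gamma$ of the same kind as $\eta$, which can be parametrized so that $\gamma([t_j,t_{j+1}])\subseteq B(\eta(t_j),K_3a)$, with $K_3$ independent of $a$. Fix $a$ so small that $(K_3+1)a\le\varepsilon$. Then $\gamma\in\cU(\eta,\varepsilon)$. Its image is covered by a fixed number of short curves, so it is short.
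\end{proof}

\begin{lemma}\label{lem:measure}
For all small scales $r$ there are finitely supported probability measures $\nu_r$ on $\cU(\eta,\varepsilon)$ such that the weights $e_r(v):=\nu_r\{\gamma\,:\,v\text{ counts for }\gamma\}$ on $V_r(\Lambda)$ satisfy $\|e_r\|_p\to0$ as $r\to0$, for every $p>Q^*$.
\end{lemma}
\begin{proof}
Each $\gamma\in\cU(\eta,\varepsilon)$ determines the indicator function of the points that count for it. Let $H$ be the convex hull of these finitely many functions. The minimax theorem and Lemma \ref{lem:short} give
$$\min_{e\in H}\|e\|_{Q^*}=\max_{\rho\ge0,\ \|\rho\|_Q\le1}\ \min_{e\in H}\ \sum_v\rho(v)e(v)\le c.$$
So we can choose $\nu_r$ with $\|e_r\|_{Q^*}\le c$.

All the curves of $\cU(\eta,\varepsilon)$ have diameter at least $b:=\diam(\eta)/2$. Those for which $v$ counts join the continua $\Lambda\cap\overline B(v,r)$ and $\Lambda\setminus B(v,b/3)$. For small $r$ both have diameter at least $r$, and their relative distance is at least $b/(12r)$. Hence these curves have an admissible weight $\rho$ with $\|\rho\|_Q^Q\le\psi(12r/b)$. It follows that
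$$e_r(v)\le\int L_\rho\,d\nu_r=\sum_{v'}\rho(v')e_r(v')\le c\,\psi(12r/b)^{1/Q}.$$
Thus $\|e_r\|_\infty\to0$, and $\|e_r\|_p^p\le\|e_r\|_\infty^{p-Q^*}c^{Q^*}\to0$.
\end{proof}

The last ingredient is a small loop around each point of the sphere. At a point on the boundary of a wall the loop has to visit two carpets, and we close it up by a reflection.

\begin{lemma}\label{lem:loops}
For every $z\in\Sph$ and every small $b>0$ there is a loop in $B(z,b)\setminus\{z\}$, with non-zero winding number around $z$, of one of the following types:
\begin{itemize}
\item[(a)] a closed path in a carpet $\Lambda_C$;
\item[(b)] a path in a carpet $\Lambda_C$ with endpoints on $\partial W$, where $W$ is a wall of $C$, followed by the reverse of its mirror image in $W$.
\end{itemize}
\end{lemma}
\begin{proof}
If $z$ lies in infinitely many discs of $\cD$, take the boundary of a small one. Otherwise $z\in\Lambda_C$ for some chamber $C$.

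Suppose that $z$ is not on the boundary of a peripheral disc of $\Lambda_C$. Take a small circle around $z$. The peripheral discs that meet it are uniformly small, since each of the finitely many large ones is at positive distance from $z$. Replace the arc of the circle inside each peripheral disc by an arc of the boundary of that disc. The homotopy takes place in closed discs that do not contain $z$, so the winding number is preserved. We get a loop of type (a).

Suppose now that $z\in\partial W$ for a wall $W$ of $C$. Take a small circle around $z$ that is orthogonal to $\partial W$, and apply the same procedure to the half of it on the side of $C$. The closures of the peripheral discs that it meets are disjoint from $\partial W$. So the homotopy avoids $z$ and fixes the endpoints. Adding the mirror image gives a loop of type (b).
\end{proof}

\begin{TB}
If $\Lambda$ has the combinatorial Loewner property, then
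$$\frac{1}{\Confdim(\partial\pi_1(Y))}+\lim_{k\to+\infty}\frac{1}{\Confdim(\partial\pi_1(Y_k))}=1.$$
\end{TB}
\begin{proof}
By Theorem \ref{thm:A} it is enough to check the hypothesis of Proposition \ref{prop:lifting} for every $p>Q^*$. Fix a small $d>0$.

Let $z\in\Sph$ and take the loop of Lemma \ref{lem:loops} in $B(z,d/4)$. Its part in $\Lambda_C$ is $g\circ\eta$, where $g$ is a M\"obius map with $g(\Lambda)=\Lambda_C$ and $\eta$ is a path in $\Lambda$ of the kind considered above. For $\gamma\in\cU(\eta,\varepsilon)$, let $\hat\gamma$ be the loop built from $g\circ\gamma$ in the same way. If $\varepsilon$ is small, there is an open neighbourhood $U_z$ of $z$ such that every $\hat\gamma$ lies in $B(z,d/4)\setminus U_z$ and has non-zero winding number around the points of $U_z$. A curve $\beta\in\cF_d(\Sph)$ that meets $U_z$ leaves $B(z,d/4)$, so it meets every $\hat\gamma$.

With the measures of Lemma \ref{lem:measure}, define a weight on $V_r(\Sph)$ by
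$$\rho_{z,r}(v):=\nu_r\{\gamma\,:\,v\text{ counts for }\hat\gamma\}.$$
For $\beta$ as above and every $\gamma$, some point counts for both $\beta$ and $\hat\gamma$. Averaging over $\gamma$ gives $L_{\rho_{z,r}}(\beta)\ge1$. The weight is supported within distance $r$ of one or two carpets. The map $g$ and the reflection are bi-Lipschitz on $\Sph$, with constants independent of $r$. Hence $\rho_{z,r}$ is at most the sum of two transfers of $e_r$, for relations in which each point is related to a bounded number of others. By \eqref{eq:transfer} and Lemma \ref{lem:measure}, $\|\rho_{z,r}\|_p\to0$.

Finally, cover $\Sph$ by finitely many of the sets $U_z$. The sum of the corresponding weights $\rho_{z,r}$ has all the properties required in Proposition \ref{prop:lifting}.
\end{proof}

\section{Examples}\label{sec:examples}

For $m\ge4$, the regular tetrahedron of $\HH$ with dihedral angles $\pi/m$ has its vertices beyond infinity. Truncating it by the four polar planes gives a compact polyhedron. The reflections in the four original faces generate
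$$G_m:=\langle s_1,\dots,s_4\mid s_i^2,\ (s_is_j)^m\text{ for }i\ne j\rangle.$$
The translates of the polyhedron tile a convex set with totally geodesic boundary. Its quotient by a torsion-free subgroup of finite index is a manifold $Y(m)$ satisfying our standing assumption, whose carpet is $\partial G_m$.

We use two results of Bourdon and Kleiner. First, $\partial G_m$ has the combinatorial Loewner property, see \cite{BK13}. The second is the following theorem of \cite{BK15}. Consider a simply connected hyperbolic $2$-complex with connected, approximately self-similar boundary, which is a union of $2$-cells meeting pairwise in at most a vertex or an edge. If the cells have perimeter at least $n\ge7$ and every edge lies in at most $\ell$ of them, then the conformal dimension of the boundary is at most $1+\log(\ell-1)/\log(n-5)$. The Davis complex of $G_m$ satisfies these conditions with $n=2m$ and $\ell=3$, so
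\begin{equation}\label{eq:Gm}
\Confdim(\partial G_m)\le1+\frac{\log2}{\log(2m-5)}.
\end{equation}

\begin{TC}
For every $\varepsilon>0$ there is a hyperbolic group of conformal dimension larger than $1/\varepsilon$ that splits as a finite graph of groups, with closed surface groups as edge groups and convex cocompact Kleinian groups of conformal dimension smaller than $1+\varepsilon$ as vertex groups.
\end{TC}
\begin{proof}
The group $\pi_1(Y(m)_k)$ splits with $k$ vertex groups isomorphic to $\pi_1(Y(m))$ and one Fuchsian vertex group for each boundary component of $Y(m)$. The edge groups are the fundamental groups of these components. By Theorem \ref{thm:B} and \eqref{eq:Gm},
$$\lim_{k\to+\infty}\Confdim\big(\partial\pi_1(Y(m)_k)\big)=\frac{\Confdim(\partial G_m)}{\Confdim(\partial G_m)-1}\ge1+\frac{\log(2m-5)}{\log2}.$$
It remains to take $m$ large, and then $k$ large.
\end{proof}

\end{document}
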